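\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\hor}{\chi_{\mathrm{horiz}}}
\newcommand{\rad}{\rho_{\mathcal{M}_{\tau}}}
\newcommand{\UF}{\mathcal{U}_{\mathrm{Fermi}}}
\begin{document}

\textbf{\Large A short proof that maximal Fermi charts\\ extend to the
cosmological event horizon}

\vspace{4mm}
\parbox{11cm}{\small Klein proved that in an expanding Robertson-Walker
spacetime with a big bang and a non increasing Hubble parameter, the Fermi
coordinates of a comoving observer cover exactly the events inside the
observer's event horizon, and cover all of spacetime when there is no horizon.
A short, self-contained proof of this theorem is given, including the exact
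line element. With a suitable parameter on the spacelike geodesics orthogonal
to the observer, comoving distance becomes an integral of the Hubble radius.
At fixed cosmological time, its integrand and its upper limit are both
monotone in Fermi time, and the theorem follows from monotone convergence with
no estimates. The same parameter shows that the proper radius of a Fermi
spaceslice tends to $\pi/2$ times the limiting Hubble radius.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A freely falling observer can label an event by the spacelike geodesic,
orthogonal to the observer's worldline, on which it lies. The labels obtained
in this way are Fermi coordinates \cite{MM63}. They always exist near the
worldline, but farther out the geodesics may cross or may miss events
altogether. In cosmology the extent of the chart matters for the study of
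relative velocities \cite{BHK}, of horizons as seen by a single observer
\cite{CF}, and of extensions through the big bang \cite{reschke}.

Let $\beta(\tau)$ be a timelike geodesic parametrized by proper time, and let
$e_0=\dot\beta,e_1,e_2,e_3$ be a parallel orthonormal tetrad along it. Define
\begin{equation}\label{E}
E(\tau,\mathbf{x})=\exp_{\beta(\tau)}\big(xe_1+ye_2+ze_3\big),
\qquad \mathbf{x}=(x,y,z),
\end{equation}
on the set $\mathcal{D}$ of all $(\tau,\mathbf{x})$ for which the right side
exists. A Fermi chart is the inverse of a restriction of $E$, and the Fermi
spaceslice $\M_\tau$ is the image of $E(\tau,\cdot)$. If $E$ is a
diffeomorphism on the whole of $\mathcal{D}$, then $E^{-1}$ extends every
Fermi chart, and it is the maximal one.

For a comoving observer in a Robertson-Walker spacetime with scale factor
$a(t)$, Klein and Randles \cite{randles} computed the metric in Fermi
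coordinates and showed that the chart is global when $\ddot a\leq0$. Bol\'os,
Havens and Klein \cite{BHK} showed that it extends to the event horizon when
$a(t)=t^\alpha$ with $\alpha>1$. Klein \cite{klein} then treated all
\emph{regular} scale factors, those with a big bang and a non increasing
Hubble parameter $H=\dot a/a$ (Definition \ref{regular}). His main theorem
identifies the domain of the maximal chart as the set $\chi<\hor(t)$, where
$\chi$ is comoving distance from the observer and
\begin{equation}\label{horizon}
\hor(t)=\int_t^\infty\frac{d\tilde t}{a(\tilde t)}\in(0,\infty].
\end{equation}

The difficulty lies in showing that the coordinate $\chi_t(\tau)$, at which
$\M_\tau$ meets cosmological time $t$, increases with $\tau$ and tends to
$\hor(t)$. In \cite{klein} this is derived from the estimate
$0\leq\chi_t(\tau)-\int_t^\tau d\tilde t/a(\tilde t)<1/\dot a(\tau)$, a lemma
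on the growth of $\dot a$ in the presence of a horizon, and a further chain of
integral inequalities for $d\chi_t/d\tau$. A Jacobian determinant and the line
element are then taken from \cite{randles}. The later papers
\cite{CF,reschke} quote the theorem, and we know of no other proof.

We replace these steps by one formula. Write the Hubble radius as a function
of $a^{-2}$, say $1/H=R(a^{-2})$. Then
\begin{equation}\label{key}
\chi_t(\tau)=\int_0^{\sqrt{a(t)^{-2}-a(\tau)^{-2}}}
R\big(a(\tau)^{-2}+v^2\big)\,dv .
\end{equation}
For a regular scale factor $R$ is non increasing. As $\tau$ grows, the
interval of integration lengthens and the integrand does not decrease, and
formally setting $a(\tau)=\infty$ turns Eq.~\eqref{key} into
Eq.~\eqref{horizon}. The line element is then obtained from the Gauss lemma
and the conserved momentum of the geodesics.

The plan of fixing $t$ and varying $\tau$ is due to Klein and Randles, who
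used an integral with monotone integrand and upper limit in the case
$\ddot a\leq0$ \cite[Lemma 1]{randles}. What we add is a parameter for which
their argument needs only $\dot H\leq0$ and also locates the horizon. The
parameter is found by recognizing $H\,d\chi$ as an exact differential along a
geodesic. Borde, Guth and Vilenkin \cite{BGV} use the analogous fact for $H$
times the affine parameter element of a causal geodesic. The case of constant
$H$ in Eq.~\eqref{key} is the known de Sitter formula; see, e.g., \cite{CRHK}.
No result of the papers just cited is assumed below.

Sections 2 and 3 fix the notation and hypotheses. Section 4 contains the
entire proof. Section 5 records a consequence for the radii of the Fermi
spaceslices, and Section 6 concludes.

\section{Notation}

As in \cite{klein}, the curvature parameter is $k=0$ or $-1$. The spacetime is
$\M=(0,\infty)\times\Sigma_k$, where $\Sigma_0$ is Euclidean and $\Sigma_{-1}$
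is hyperbolic $3$-space, with
\begin{equation}\label{rw}
ds^2=-dt^2+a^2(t)\left[d\chi^2+S_k^2(\chi)\,d\Omega^2\right].
\end{equation}
Here $S_0(\chi)=\chi$, $S_{-1}(\chi)=\sinh\chi$, and $d\Omega^2$ is the round
metric on the sphere $S^2$ of directions $\omega$. By homogeneity we may place
the comoving observer $\beta$ at $\chi=0$, so that its proper time is $t$.

Fix an orthonormal basis $f_1,f_2,f_3$ at the origin of $\Sigma_k$, and use it
to identify directions with unit vectors of $\mathbb{R}^3$. Since
$\nabla_{\partial_t}f_j=Hf_j$, the tetrad $e_0=\partial_t$, $e_j=f_j/a$ is
parallel along $\beta$. We use this tetrad in Eq.~\eqref{E}.

The rotations about a direction $\omega$ fix a surface containing $\beta$,
which is therefore totally geodesic. We call it a \emph{radial plane}. Its
metric is
\begin{equation}\label{plane}
ds^2=-dt^2+a^2(t)\,d\chi^2,\qquad t>0,\quad\chi\in\mathbb{R}.
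\end{equation}
Let $\psi_\tau(\rho)=(t,\chi)$ be the inextendible unit speed geodesic of
Eq.~\eqref{plane} that starts at $(\tau,0)$ with velocity
$\partial_\chi/a(\tau)$. Then
\begin{equation}\label{product}
E(\tau,\rho\,\omega)=(\psi_\tau(\rho),\omega)
\qquad\text{for }\rho>0,\ \omega\in S^2,
\end{equation}
with one side defined exactly when the other is.

\section{Regular Scale Factors}

\begin{definition}[\cite{klein}]\label{regular}
A scale factor $a$ is \emph{regular} if it is a continuous increasing
bijection of $[0,\infty)$, of class $C^2$ on $(0,\infty)$, and
\begin{equation}\label{condition}
\frac{a(t)\ddot a(t)}{\dot a(t)^2}\leq1\qquad\text{for all }t>0.
\end{equation}
The inverse function of $a$ is denoted by $b$.
\end{definition}

We assume from now on that $a$ is regular. In particular $a(0)=0$,
$a(t)\to\infty$ as $t\to\infty$, and $\dot a>0$, as Eq.~\eqref{condition}
presupposes. That inequality says that $\dot H\leq0$. Since
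$t\mapsto a(t)^{-2}$ is a decreasing $C^2$ diffeomorphism of $(0,\infty)$,
there is a $C^1$ function $R$ on $(0,\infty)$ with
\begin{equation}\label{R}
R\big(a(t)^{-2}\big)=\frac1{H(t)},\qquad R>0,\qquad R'\leq0 .
\end{equation}

The Christoffel symbols are $C^1$, so $\mathcal{D}$ is open, and the position
and velocity of a geodesic are $C^1$ functions of its parameter and initial
data. Accordingly, diffeomorphisms below are of class $C^1$. When $a$ is
$C^\infty$ on $(0,\infty)$, so are $R$, $E$, and all of these diffeomorphisms.

\section{The Maximal Fermi Chart}

Throughout this section we write $p=1/a(\tau)$. We begin by integrating the
geodesic equations.

\begin{lemma}\label{geodesic}
Along $\psi_\tau$, the function $u=-p\,dt/d\rho$ has positive derivative and
takes every real value. In terms of $u$,
\begin{equation}\label{param}
\frac1{a^2(t)}=p^2+u^2,\qquad
\chi=\int_0^uR(p^2+v^2)\,dv,\qquad
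\rho=\int_0^u\frac{p\,R(p^2+v^2)}{p^2+v^2}\,dv .
\end{equation}
Consequently $\psi_\tau$ is defined exactly for $|\rho|<\rad$, where
\begin{equation}\label{radius}
\rad=\int_0^{\pi/2}R(p^2\sec^2\alpha)\,d\alpha\ \leq\ \frac{\pi}{2H(\tau)}.
\end{equation}
\end{lemma}

\begin{proof}
The geodesic equations and the initial data give
\begin{equation}\label{geodeq}
a^2(t)\frac{d\chi}{d\rho}=\frac1p,\qquad
\frac{d^2t}{d\rho^2}=-a(t)\dot a(t)\left(\frac{d\chi}{d\rho}\right)^2 .
\end{equation}
By the first equation, the unit speed condition reads $a(t)^{-2}=p^2+u^2$. By
both equations,
\[
\frac{du}{d\rho}=H(t)\frac{d\chi}{d\rho}>0 .
\]
Hence $d\chi/du=1/H(t)=R(p^2+u^2)$ and $d\rho/du=p\,a^2(t)\,d\chi/du$.
Integrating from $u=0$ gives Eq.~\eqref{param}.

Suppose that $u$ had a finite limit at an end of the domain of $\psi_\tau$.
Then $\rho$, $t$, $\chi$ and the velocity would have finite limits there, with
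$t>0$, and the geodesic could be extended. So $u$ takes every real value.
Letting $u\to\pm\infty$ and substituting $v=p\tan\alpha$ gives the integral in
Eq.~\eqref{radius}, whose integrand is at most $R(p^2)=1/H(\tau)$.
\end{proof}

By Lemma \ref{geodesic}, as $\rho$ runs from $0$ to $\rad$, the time $t$ falls
strictly from $\tau$ to $0$. For $0<t\leq\tau$, let $\chi_t(\tau)$ be the
$\chi$-coordinate of the unique point at time $t$ on this half of $\psi_\tau$.
Then Eq.~\eqref{param} gives Eq.~\eqref{key}, that is,
\begin{equation}\label{key2}
\chi_t(\tau)=\int_0^uR(p^2+v^2)\,dv,\qquad u=\sqrt{a(t)^{-2}-p^2}.
\end{equation}
This function is continuous for $0<t\leq\tau$, and it is $C^1$ in $(t,\tau)$
for $0<t<\tau$.

\begin{lemma}\label{sweep}
For each $t>0$, the function $\chi_t$ has positive derivative on $(t,\infty)$
and maps that interval onto $(0,\hor(t))$.
\end{lemma}

\begin{proof}
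With $t$ fixed, $dp/d\tau<0$ and $du/d\tau>0$. Since $R>0$ and $R'\leq0$,
\[
\frac{d\chi_t}{d\tau}
=R(p^2+u^2)\frac{du}{d\tau}+2p\frac{dp}{d\tau}\int_0^uR'(p^2+v^2)\,dv>0 .
\]
Clearly $\chi_t(t)=0$. As $\tau\to\infty$, we have $p\downarrow0$,
$u\uparrow1/a(t)$, and $R(p^2+v^2)\uparrow R(v^2)$ for each $v>0$. By monotone
convergence and the substitution $v=1/a(\tilde t)$,
\[
\lim_{\tau\to\infty}\chi_t(\tau)=\int_0^{1/a(t)}R(v^2)\,dv
=\int_t^\infty\frac{d\tilde t}{a(\tilde t)}=\hor(t),
\]
whether this integral is finite or infinite.
\end{proof}

To state the metric in the form given in \cite{klein,randles}, put
$\sigma=a^2(\tau)/a^2(t)$. Since $1/H=a\,\dot b(a)$, the substitution
$v=p\sqrt{\tilde\sigma-1}$ turns Eq.~\eqref{param}, for $\rho\geq0$, into the
formulas of \cite[Theorem 1]{randles}:
\begin{align}
\chi&=\frac12\int_1^\sigma\dot b\left(\frac{a(\tau)}{\sqrt{\tilde\sigma}}\right)
\frac{d\tilde\sigma}{\sqrt{\tilde\sigma}\sqrt{\tilde\sigma-1}},\label{chisigma}\\
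\rho&=\frac{a(\tau)}2\int_1^\sigma\dot b\left(\frac{a(\tau)}{\sqrt{\tilde\sigma}}\right)
\frac{d\tilde\sigma}{\tilde\sigma^{3/2}\sqrt{\tilde\sigma-1}}.\label{rhosigma}
\end{align}
Below, $t$, $\chi$ and $\sigma$ are regarded as functions of $(\tau,\rho)$.
The next two theorems are Theorems 2 and 3 of \cite{klein}.

\begin{theorem}\label{polar}
Let $a$ be regular. The map $\Psi(\tau,\rho)=\psi_\tau(\rho)$ is a
diffeomorphism from $W=\{\tau>0,\ 0<\rho<\rad\}$ onto
$V=\{t>0,\ 0<\chi<\hor(t)\}$. In the coordinates $(\tau,\rho,\omega)$ on
$V\times S^2\subset\M$,
\begin{equation}\label{polarmetric}
ds^2=g_{\tau\tau}\,d\tau^2+d\rho^2+\frac{a^2(\tau)}{\sigma}S_k^2(\chi)\,d\Omega^2,
\end{equation}
where
\begin{equation}\label{gtt}
g_{\tau\tau}=-\dot a(\tau)^2\left[\dot b\left(\frac{a(\tau)}{\sqrt\sigma}\right)
+\frac{a(\tau)\sqrt{\sigma-1}}{2\sqrt\sigma}\int_1^\sigma
\ddot b\left(\frac{a(\tau)}{\sqrt{\tilde\sigma}}\right)
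\frac{d\tilde\sigma}{\tilde\sigma\sqrt{\tilde\sigma-1}}\right]^2 .
\end{equation}
\end{theorem}

\begin{proof}
Factor $\Psi$ through $T=\{(\tau,t):0<t<\tau\}$ as
\[
(\tau,\rho)\longmapsto(\tau,t)\longmapsto(t,\chi_t(\tau)).
\]
The first map is a bijection $W\to T$ by Lemma \ref{geodesic}, and the second
is a bijection $T\to V$ by Lemma \ref{sweep}. Each is $C^1$ and retains one
variable, and the derivative in the other variable is nonzero:
$\partial t/\partial\rho=-u/p<0$ and $d\chi_t/d\tau>0$. So both maps are
diffeomorphisms.

The $\rho$-curves are unit speed geodesics, so $g_{\rho\rho}=1$ and, as in the
Gauss lemma,
\[
\partial_\rho\,g(\partial_\tau,\partial_\rho)
=g(\nabla_{\partial_\tau}\partial_\rho,\partial_\rho)
=\tfrac12\,\partial_\tau g_{\rho\rho}=0 .
\]
They leave $\beta$ orthogonally, so $g_{\tau\rho}=0$. The angular term of
Eq.~\eqref{rw} is unchanged, and this proves Eq.~\eqref{polarmetric}.

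To find $g_{\tau\tau}$, expand $\partial_\chi$ in the orthogonal basis
$\partial_\tau,\partial_\rho$. Its $\tau$-component is $(d\chi_t/d\tau)^{-1}$.
Its $\rho$-component is $g(\partial_\chi,\partial_\rho)=a(\tau)$, by
Eq.~\eqref{geodeq}. Since $g(\partial_\chi,\partial_\chi)=a^2(t)$,
\begin{equation}\label{gtt2}
g_{\tau\tau}=-\left[a^2(\tau)-a^2(t)\right]\left(\frac{d\chi_t}{d\tau}\right)^2 .
\end{equation}
Now differentiate Eq.~\eqref{chisigma} at fixed $t$, using
$d\sigma/d\tau=2\sigma H(\tau)$. Leibniz' rule applies because $\ddot b$ is
continuous and $(\tilde\sigma-1)^{-1/2}$ is integrable, and it gives
\[
\frac{d\chi_t}{d\tau}=\dot a(\tau)\left[
\frac{\sqrt\sigma}{a(\tau)\sqrt{\sigma-1}}\,
\dot b\left(\frac{a(\tau)}{\sqrt\sigma}\right)
+\frac12\int_1^\sigma\ddot b\left(\frac{a(\tau)}{\sqrt{\tilde\sigma}}\right)
\frac{d\tilde\sigma}{\tilde\sigma\sqrt{\tilde\sigma-1}}\right].
\]
Substituting this and $a^2(\tau)-a^2(t)=a^2(\tau)(\sigma-1)/\sigma$ into
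Eq.~\eqref{gtt2} yields Eq.~\eqref{gtt}.
\end{proof}

It remains to include the observer's worldline. Write $\rho=|\mathbf{x}|$.

\begin{theorem}\label{main}
Let $a$ be regular. Then
$\mathcal{D}=\{(\tau,\mathbf{x}):\tau>0,\ \rho<\rad\}$, and $E$ is a
diffeomorphism from $\mathcal{D}$ onto
\begin{equation}
\UF=\{q\in\M:\ 0\leq\chi(q)<\hor(t(q))\}.
\end{equation}
Thus $(\{\tau,x,y,z\},\UF)$ is the maximal Fermi chart of $\beta$. It covers
precisely the events inside the event horizon if there is one, and all of $\M$
otherwise. Along $\beta$ the coordinate vector fields form the parallel tetrad
$e_0,\dots,e_3$. The line element is
\begin{equation}\label{cartesian}
ds^2=g_{\tau\tau}\,d\tau^2+|d\mathbf{x}|^2
+\lambda_k\left[\rho^2|d\mathbf{x}|^2-(\mathbf{x}\cdot d\mathbf{x})^2\right],
\end{equation}
where $g_{\tau\tau}$ is given by Eq.~\eqref{gtt} and
\begin{equation}\label{lambda}
\rho^4\lambda_k=\frac{a^2(\tau)}{\sigma}S_k^2(\chi)-\rho^2 .
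\end{equation}
The coefficient $\lambda_k$ is a continuous function of $\tau$ and $\rho^2$,
including at $\rho=0$, and a smooth one when $a$ is smooth.
\end{theorem}

\begin{proof}
The description of $\mathcal{D}$ follows from Eq.~\eqref{product} and Lemma
\ref{geodesic}. Off the axis $\mathbf{x}=0$, Eq.~\eqref{product} identifies
$E$ with $\Psi\times\mathrm{id}_{S^2}$, which by Theorem \ref{polar} is a
diffeomorphism onto $\UF\setminus\beta$. The axis is mapped bijectively onto
$\beta$, and there $dE$ sends $\partial_\tau,\partial_x,\partial_y,\partial_z$
to $e_0,e_1,e_2,e_3$, by Eq.~\eqref{E}. So $E$ is a bijective local
diffeomorphism from $\mathcal{D}$ onto $\UF$, hence a diffeomorphism. As
$\mathcal{D}$ is the entire domain of $E$, the chart is maximal.

Off the axis, Eq.~\eqref{cartesian} follows from Eq.~\eqref{polarmetric} and
the Euclidean identities
\[
|d\mathbf{x}|^2=d\rho^2+\rho^2d\Omega^2,\qquad
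\rho^4d\Omega^2=\rho^2|d\mathbf{x}|^2-(\mathbf{x}\cdot d\mathbf{x})^2 .
\]
On the axis $\sigma=1$ and $g_{\tau\tau}=-1$, so Eq.~\eqref{cartesian} reduces
to the Minkowski metric, as it must in an orthonormal frame.

The regularity of $\lambda_k$ is in question only at $\rho=0$. Substituting
$v=u\xi$, $0\leq\xi\leq1$, in Eq.~\eqref{param} gives $\chi=uP(\tau,u^2)$ and
$\rho=uQ(\tau,u^2)$, where $P$ and $Q$ are positive $C^1$ functions with
$Q(\tau,0)=a(\tau)P(\tau,0)$. By the implicit function theorem applied to
$\rho^2=u^2Q^2$, near the axis $u^2$ is a $C^1$ function of $(\tau,\rho^2)$.
Since $S_k^2(\chi)/\chi^2$ is analytic in $\chi^2$, the same is true of
\[
F=\frac{a^2(t)S_k^2(\chi)}{\rho^2}
=\frac1{p^2+u^2}\,\frac{P^2}{Q^2}\,\frac{S_k^2(\chi)}{\chi^2},
\]
and $F(\tau,0)=1$. Therefore
$\lambda_k=(F-1)/\rho^2=\int_0^1\partial_2F(\tau,\xi\rho^2)\,d\xi$ is
continuous. If $a$ is smooth, then so are $P$, $Q$, $F$ and $\lambda_k$.
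\end{proof}

\begin{remark}
Expanding the bracket in Eq.~\eqref{cartesian} gives the line element as
displayed in \cite{klein}. The smoothness of $\lambda_k$ asserted there is
inherited from \cite{randles}, where $a$ is smooth, and it has to be
understood under that hypothesis. Indeed, expanding $F$ gives
$\lambda_k(\tau,0)=-\frac13\left(H^2(\tau)+k/a^2(\tau)\right)$, in agreement
with \cite[Eq.~(25)]{mashhoon}, and this need not be smooth if $a$ is only
$C^2$.
\end{remark}

\section{Radii of Fermi Spaceslices}

Let $H_\infty=\lim_{t\to\infty}H(t)$, which exists and is non negative.

\begin{corollary}\label{limit}
For every regular scale factor, $\rad$ is a non decreasing function of $\tau$,
and
\begin{equation}
\lim_{\tau\to\infty}\rad=\frac{\pi}{2H_\infty},
\end{equation}
where the right side is infinite if $H_\infty=0$.
\end{corollary}

\begin{proof}
As $\tau\to\infty$, the integrand in Eq.~\eqref{radius} increases to
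$1/H_\infty$ for each $\alpha<\pi/2$. Apply monotone convergence.
\end{proof}

\begin{remark}
Finiteness of $\rad$ goes back to Page \cite{page}, and the bound in
Eq.~\eqref{radius} is Theorem 4(a) of \cite{klein}. Theorems 6 and 7 of
\cite{klein} give $d\rad/d\tau\geq0$, and divergence in the eventually non
inflationary case, assuming in addition that $a\ddot a/\dot a^2$ is bounded
below. Corollary \ref{limit} gives monotonicity and the exact limit without
that assumption. For $a(t)=\sinh t$, direct integration gives
$\rad=\arccos(1/\cosh\tau)$, which confirms the limit $\pi/2$; the value $1$
stated for this example in \cite{klein} should be corrected accordingly.
\end{remark}

\section{Conclusions}

The proof has a simple picture. Regard $(p,u)$ as Cartesian coordinates on a
quadrant. By Eq.~\eqref{param}, the Fermi spaceslices are vertical lines and
the slices of constant cosmological time are circles of radius $1/a(t)$. The
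comoving distance to the event $(p,u)$ is the length of the vertical segment
below it, weighted by the Hubble radius. When $\dot H\leq0$, this weight does
not decrease toward the origin. Moving the event along its circle toward the
edge $p=0$ therefore lengthens the segment without lowering the weight at any
height, and the weighted length of the limiting segment is $\hor(t)$. This is
why each event inside the horizon lies on exactly one Fermi spaceslice, and
why no other event lies on any.

\end{document}
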